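# A short proof of the Hubert–Schmoll–Troubetzkoy illumination theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hubert, Schmoll and Troubetzkoy proved that a point of a Veech surface illuminates all but finitely many points, and that a point of a prelattice surface illuminates all but countably many. We prove finiteness in both cases in about a page, using only two Dehn multitwists and the compactness of the circle. A second, independent argument treats all translation surfaces. It uses the quadratic upper bound on saddle connections in place of the Eskin–Mirzakhani–Mohammadi theorems.

## 1. Introduction

A translation surface $X$ is compact and connected, and comes with a finite set $\Sigma$ containing its cone points. Marked points are allowed in $\Sigma$. A *segment* is a straight path of positive length whose interior avoids $\Sigma$. A *saddle connection* is a segment with both ends in $\Sigma$. A point $p$ *illuminates* $q$ if a segment runs from $p$ to $q$. If $\Sigma=\emptyset$, then $X$ is a flat torus and every point illuminates every point, so we assume $\Sigma\ne\emptyset$.

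An *affine automorphism* is a homeomorphism that preserves $\Sigma$ and is affine in charts, with derivative in $\mathrm{SL}_2(\mathbb R)$. It takes segments to segments. The surface is *Veech* if these derivatives form a lattice, and *prelattice* if they include two noncommuting parabolic elements. Veech surfaces are prelattice [V].

### Previous results

The main illumination results of [HST] (Theorems 1 and 2 in the arXiv version) concern the set of points not illuminated by a given point. This set is at most countable on a prelattice surface, and finite on a Veech surface.

Their proof of countability uses a quantitative Kronecker theorem. Their proof of finiteness also uses:

- the Ratner-type theorem of Eskin, Marklof and Witte Morris [EMW];
- the finiteness of periodic points on nonarithmetic surfaces [GHS];
- a classification of invariant subspaces of $X\times X$;
- a separate argument for arithmetic surfaces.

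Lelièvre, Monteil and Weiss [LMW] proved finiteness on every translation surface, using the theorems of Eskin–Mirzakhani [EMi] and Eskin–Mirzakhani–Mohammadi [EMM]. The refinements of Apisa–Wright [AW] and Wolecki [W] rest on the same theorems. To my knowledge, every previous proof of finiteness, even for Veech surfaces, uses a classification of orbit closures.

### What is new

The contribution of this paper is its proofs of the following two theorems.

**Theorem A.** *On a prelattice surface, and in particular on a Veech surface, every point illuminates all but finitely many points.*

Theorem A contains both theorems of [HST], and the light source may be a cone point. Its proof, in Section 2, uses no measure theory, number theory or moduli space. It makes no distinction between arithmetic and nonarithmetic surfaces, or between periodic and nonperiodic points. The classification of invariant subspaces in [HST] is not needed, and we do not reprove it.

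**Theorem B.** *For all $g$ and $n$ there is a number $M$ such that, on every translation surface of genus $g$ with $|\Sigma|=n$, every point illuminates all but at most $M$ points.*

This is the finiteness theorem of [LMW], with a uniform bound. We prove it in Section 3 without any classification of measures or orbit closures. Section 3 is not needed for the theorems of [HST].

### Sources of ideas

The two twists, the tiling by rectangles and the exceptional set $K$ in Section 2 appear in [HST]. Twists were used to study orbits of single points in [GHS]. Letting nearby points drift apart under a shear is a familiar device from Ratner's work. The pair count in Section 3 is in the spirit of Glasner's lemma on dilations [G] and its quantitative form [AP].

## 2. Proof of Theorem A

### The standard picture

Noncommuting parabolic elements have different eigenlines. After squaring them and changing coordinates linearly, we have affine automorphisms $H$ and $V$ with derivatives
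$$\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad \begin{pmatrix}1&0\\b&1\end{pmatrix},\qquad ab\neq0 .$$

Veech [V] observed that, after $H$ is replaced by a power, it fixes $\Sigma$ pointwise and $X$ is a finite union of closed horizontal cylinders $(\mathbb R/c\mathbb Z)\times[0,h]$ on which
$$H(x,y)=(x+ay,\ y).$$

We recall the reason. A power of $H$ preserves each of the finitely many horizontal rays leaving $\Sigma$. It preserves horizontal length, so it fixes these rays pointwise. Near a regular fixed point, the fixed set of a shear is a single horizontal segment. So the rays cannot accumulate, and all are saddle connections. Cutting along them leaves flat surfaces with horizontal boundary and no cone points, that is, cylinders. On each cylinder, $H$ is determined by its derivative and by the fact that it fixes the bottom.

The same holds for $V$ and vertical cylinders. The horizontal and vertical saddle connections together cut $X$ into finitely many closed rectangles. Each rectangle spans a horizontal cylinder from bottom to top and a vertical cylinder from side to side. Two rectangles adjacent along a side lie in a common cylinder. Boundary points of a cylinder or rectangle may be identified in $X$; we always take coordinates before making these identifications.

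### Fibres of closed invariant sets

Let $\Gamma=\langle H,V\rangle$ act diagonally on $X\times X$. Let $K\subset X\times X$ be closed and $\Gamma$-invariant, fix $p\in X$, and put
$$F=\{q\in X:(p,q)\in K\}.$$

**Lemma 1.** *Suppose a closed horizontal cylinder contains points $(x_n,y_n)\in F$ with $y_n\to y$ and $y_n\ne y$. Then $F$ contains the whole circle at height $y$ in that cylinder. The same holds with horizontal and vertical exchanged.*

*Proof.* The point $p$ lies on a horizontal circle of some closed cylinder. Write $p+s$ for the point at signed distance $s$ from $p$ along this circle. On it, $H$ is a rotation $p+s\mapsto p+s+\alpha$.

Fix $t\in\mathbb R$. Since $a(y_n-y)$ is nonzero and tends to $0$, there are integers $k_n$ with
$$k_n\,a(y_n-y)\to t .$$
Pass to a subsequence along which $x_n\to x$, $\ k_n\alpha\to r$ and $k_nay\to s$, each modulo the relevant circumference.

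Twist forward:
$$H^{k_n}\big(p,(x_n,y_n)\big)=\big(p+k_n\alpha,\ (x_n+k_nay_n,\ y_n)\big)\ \longrightarrow\ z:=\big(p+r,\ (x+s+t,\ y)\big).$$
Hence $z\in K$. Now twist the limit back:
$$H^{-k_n}z=\big(p+r-k_n\alpha,\ (x+s-k_nay+t,\ y)\big)\ \longrightarrow\ \big(p,\ (x+t,\ y)\big).$$
So $(x+t,y)\in F$. If we first pass to a subsequence with $x_n\to x$, then $x$ does not depend on $t$. As $t$ is arbitrary, the whole circle lies in $F$. ∎

**Proposition 2.** *Either $F$ is finite or $F=X$.*

*Proof.* Suppose $F$ is infinite. Then some rectangle $Q$ contains infinitely many points of $F$. These points take infinitely many values of one coordinate, say $y$. By Lemma 1, $F$ contains a horizontal line across $Q$. Every $x$-coordinate of $Q$ occurs on this line, so the vertical form of Lemma 1 gives $Q\subset F$.

Whenever $F$ contains a rectangle, Lemma 1 shows that it contains both cylinders through that rectangle. It therefore contains every rectangle adjacent to it along a side. Since $X$ minus the finitely many corners is connected, $F=X$. ∎

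### Conclusion

Let $U$ be a small open ball about $p$. It is a Euclidean disc disjoint from $\Sigma$ if $p\notin\Sigma$, and a cone with apex $p$ if $p\in\Sigma$. Take
$$K=(X\times X)\setminus\bigcup_{\gamma\in\Gamma}\gamma(U\times U).$$
This set is closed and invariant, and it omits $(p,p)$. By Proposition 2, its fibre $F$ over $p$ is finite.

Let $q\notin F\cup\{p\}$. Then for some $\gamma\in\Gamma$, the points $\gamma p$ and $\gamma q$ are distinct points of $U$. They are joined by a segment, because either $U$ is a disc or $\gamma p=p$ is its apex. Applying $\gamma^{-1}$ gives a segment from $p$ to $q$. This proves Theorem A. ∎

## 3. All translation surfaces

Adding $p$ to $\Sigma$ cannot enlarge the illuminated set. So we assume $p\in\Sigma$, fix the genus $g$ and $n=|\Sigma|$, and normalize the area to $1$. Let $D(X)$ be the set of *dark* points, meaning the points of $X\setminus\Sigma$ not illuminated by $p$. We must bound $|D(X)|$.

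For $A\in\mathrm{SL}_2(\mathbb R)$, the surface $AX$ is obtained by composing the charts with $A$. It has the same points and segments as $X$, so $D(AX)=D(X)$.

We first show that dark sets have area zero. We then show that arbitrarily many dark points could be spread out to give, in the limit, a dark set of positive area.

### Three published facts

**(I) Minimality** [MT, §1]. Only countably many directions contain a saddle connection. In every other direction, every infinite straight ray is dense.

**(II) Compactness** [KMS, MS]. Let $Y_k$ be area-one surfaces with fixed genus and a fixed number of labelled points in $\Sigma$. Suppose their saddle connections have lengths bounded below by a positive constant. Then a subsequence converges to a surface $Y$ of the same kind. This means that there are piecewise affine homeomorphisms $\varphi_k:Y_k\to Y$, matching the labelled points, whose derivatives tend uniformly to the identity.

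**(III) Quadratic upper bound.** There is $C=C(g,n)$ with the following property. Let $X$ have genus $g$ and area one, and let $S\supset\Sigma$ have at most $n+2$ points. Let $\mathcal N(L)$ count the oriented saddle connections of $(X,S)$ of length at most $L$. Then
$$\limsup_{L\to\infty}\mathcal N(L)/L^2<C .$$

The quadratic bound is due to Masur [M]. A constant depending only on the stratum is given by Dozier [D, Theorem 1.2, and the remark following it for saddle connections]. His proof follows Eskin–Masur [EMa] and does not use [EMi] or [EMM].

Marked points reduce to Dozier's setting as follows. Add a point if necessary to make $|S|$ even; this cannot decrease $\mathcal N(L)$. Take a double cover branched exactly over $S$. Its cone points are exactly the preimages of $S$, so saddle connections lift to saddle connections. The cover has area $2$ and lies in one of finitely many strata.

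### Three lemmas

Part (a) of the first lemma is the closedness property also used in [LMW].

**Lemma 3.**

(a) *If $Y_k\to Y$, $\ q_k\in D(Y_k)$ and $\varphi_k(q_k)\to q$, then $q\in D(Y)\cup\Sigma$. In particular, $D(Y)\cup\Sigma$ is compact.*

(b) *$D(Y)$ contains no segment.*

*Proof.* (a) Suppose $q\notin\Sigma$ is illuminated. Slightly extend and widen a segment from $p$ to $q$. This gives a thin plane triangle $T$ with apex $0$ and a map $\iota:T\to Y$ with $\iota(0)=p$. It sends $T\setminus\{0\}$ into $Y\setminus\Sigma$ by local translations, and $q=\iota(w)$ for an interior point $w$.

Develop $\varphi_k^{-1}\circ\iota$ into the plane, obtaining $\psi_k:T\to\mathbb R^2$ with $\psi_k(0)=0$. The Lipschitz constant of $\psi_k-\mathrm{id}$ tends to $0$. Fix a slightly narrower and shorter triangle $T'$ with apex $0$ and with $w$ in its interior. For large $k$, the map $\psi_k$ is injective and its image contains $T'$. The radial segments of $T'$ then give segments from $p$ in $Y_k$.

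Write $\varphi_k(q_k)=\iota(w_k)$ with $w_k\to w$. Then $\psi_k(w_k)\in T'$ for large $k$. So $q_k$ is illuminated, a contradiction.

(b) Given a segment, choose a transverse direction containing no saddle connection. A ray from $p$ in that direction never meets $\Sigma$ again. By (I) it is dense, so it crosses the segment. ∎

Let $r_\theta$ be rotation by $\theta$. For $R\ge1$ put
$$X_{R,\theta}=\begin{pmatrix}R&0\\0&R^{-1}\end{pmatrix}r_{-\theta}\,X .$$
Probabilities and expectations below refer to a uniformly random $\theta\in[0,2\pi)$. Write $\operatorname{sys}(Y,S)$ for the length of the shortest saddle connection of $(Y,S)$.

**Lemma 4.** *Fix $X$ and $S$ as in (III), and fix $\varepsilon>0$. For all sufficiently large $R$,*
$$\mathbb P\big(\operatorname{sys}(X_{R,\theta},S)\le\varepsilon\big)\le 2C\varepsilon^2 .$$

*Proof.* Consider a saddle connection of length $\ell$ and direction $\beta$ in $X$. It has length at most $\varepsilon$ in $X_{R,\theta}$ only if
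$$\ell\le\varepsilon R\qquad\text{and}\qquad |\cos(\theta-\beta)|\le\frac{\varepsilon}{R\ell}.$$
The second condition has probability at most $\varepsilon/(R\ell)$. For large $L$, (III) gives
$$\sum_{\ell\le L}\frac1\ell=\frac{\mathcal N(L)}L+\int_0^L\frac{\mathcal N(t)}{t^2}\,dt\le 2CL,$$
where the sum runs over oriented saddle connections. Take $L=\varepsilon R$ and multiply by $\varepsilon/R$. ∎

Fix $\rho>0$ with $2C\rho^2=1/4$.

**Lemma 5.** *For every $X$, the set $D(X)$ has area zero.*

*Proof.* Otherwise $D(X)$ has a Lebesgue density point $q\in D(X)$. For large $R$, consider the segment
$$I_{R,\theta}=\{q+se^{i\theta}/R:\ \rho/4\le s\le\rho/2\}.$$
Let $\lambda(R,\theta)$ be the proportion of its length that is illuminated. Since $q$ is a density point, integration in polar coordinates gives $\mathbb E\,\lambda(R,\theta)\to0$ as $R\to\infty$.

By Markov's inequality and Lemma 4, we can choose $R_k\to\infty$ and $\theta_k$ so that, with $Y_k=X_{R_k,\theta_k}$,
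$$\lambda(R_k,\theta_k)\to0\qquad\text{and}\qquad \operatorname{sys}(Y_k,\Sigma\cup\{q\})>\rho .$$
By (II), pass to a limit $Y$, keeping track of $q$ as an extra labelled point.

In $Y_k$, our segment is $\{q+(s,0):\rho/4\le s\le\rho/2\}$. Its images under $\varphi_k$ converge, uniformly in $s$, to the corresponding horizontal segment $I$ of $Y$. This segment is at distance at least $\rho/2$ from $\Sigma$.

Since $\lambda(R_k,\theta_k)\to0$, every point of $I$ is a limit of points of $\varphi_k(D(Y_k))$. So $I\subset D(Y)$ by Lemma 3(a), contradicting Lemma 3(b). ∎

### Proof of Theorem B

Suppose that for every $N$ some surface $X$, depending on $N$, has $N$ distinct dark points $q_1,\dots,q_N$. Put $\varepsilon=N^{-1/2}$.

Call $q_i$ and $q_j$ *neighbours* if $i\neq j$ and their distance in $X_{R,\theta}$ is at most $\varepsilon$. In that case a shortest path between them begins with a saddle connection for $\Sigma\cup\{q_i,q_j\}$ of length at most $\varepsilon$. Let $Z$ be the number of unordered pairs of neighbours. For $R$ large enough, Lemma 4 gives
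$$\mathbb E Z\le\binom N2\,2C\varepsilon^2\le CN,\qquad \mathbb P\big(\operatorname{sys}(X_{R,\theta},\Sigma)\le\rho\big)\le\tfrac14 .$$
By Markov's inequality, some $Y_N=X_{R,\theta}$ has both $Z\le2CN$ and $\operatorname{sys}(Y_N,\Sigma)>\rho$.

On $Y_N$, at least $N/2$ of the points have at most $8C$ neighbours. Choosing greedily among these, we get a set $E_N\subset D(Y_N)$ whose pairwise distances exceed $\varepsilon$, with
$$|E_N|\ge cN,\qquad c=\frac1{16C+2}.$$

By (II), $Y_N\to Y$ along a subsequence. For large $N$, the balls of radius $\varepsilon/4$ about the points of $\varphi_N(E_N)$ are disjoint. Each has area at least $\pi\varepsilon^2/16$, because the radius is small and all cone angles of $Y$ are at least $2\pi$. Their union therefore has area at least $\pi c/16$.

Fix $\delta>0$. By Lemma 3(a) and the compactness of $Y$, this union lies in the $\delta$-neighbourhood of the compact set $D(Y)\cup\Sigma$ for large $N$. Letting $\delta\to0$ gives
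$$\operatorname{area}D(Y)\ge\pi c/16>0 .$$
This contradicts Lemma 5. ∎
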